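\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Zero modes of the vertex corrections in random alloys:
Classification and consequences for static transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The singularities of the static vertex corrections of multiorbital random alloys are classified in the self-consistent Born approximation (SCBA) and the coherent potential approximation (CPA). When the self-energy has a definite imaginary part, the zero modes of the Bethe-Salpeter equation correspond one to one to the solutions of a linear matrix equation that contains only the Hamiltonian and the energy. These solutions are exact symmetries of the alloy at that energy, but they need not commute with the Hamiltonian. We give a regularization for any number of zero modes, find exactly which operators admit it, and prove that it yields the limit of vanishing broadening. Apart from isolated energies, the residual conductivity is finite if and only if certain integer winding numbers vanish. They always vanish in the SCBA, but not in the CPA. The count of zero modes and the regularization are extended to self-energies with a semidefinite imaginary part. Two solvable models exhibit zero modes that ordinary symmetries do not explain.
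\end{abstract}

\maketitle

\section{Introduction}

Linear-response coefficients of a random alloy involve the configuration average of a product of two Green's functions. The disorder correlates the two factors and gives rise to vertex corrections. In the self-consistent Born approximation (SCBA) and the coherent potential approximation (CPA), these obey a Bethe-Salpeter equation \cite{velicky}. It is a finite linear system if the number of orbitals per site is finite, and it is solved routinely in first-principles transport calculations \cite{butler,carva}.

Both approximations satisfy the Ward identity. The vertex correction $\Gamma$ of the unit operator is therefore fixed by the self-energy $\Sigma$,
\begin{equation}
(z_1-z_2)\,\Gamma=\Sigma(z_2)-\Sigma(z_1).
\label{ward}
\end{equation}
For static transport, $z_1$ and $z_2$ approach the Fermi energy from opposite sides, and the imaginary part of $\Sigma$ becomes a zero mode of the linear system. Turek \cite{turek} removed this singularity by inverting the system on the orthogonal complement of that mode, for operators with zero average at the Fermi energy. The scheme presupposes that there is no other zero mode. This was checked numerically for several alloys, ferromagnets without spin-orbit interaction were noted as an exception, and a complete solution was left open.

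It is well known that a continuous symmetry produces a diffusion mode \cite{wegner}. Additional gapless modes have been found in particular models with special or emergent symmetries \cite{helix,shindou,wong}. Multiorbital ladder equations have also been analyzed in the Boltzmann limit \cite{marciani} and for general spin-momentum couplings \cite{kakoi}. In the mathematical literature, the SCBA is the matrix Dyson equation, whose stability inside the spectrum is known under a flatness assumption that excludes additional zero modes \cite{aek}. The closest result without flatness is due to Kargin \cite{kargin}. He treated the case of a vanishing nonrandom Hamiltonian at zero energy, identified the kernel of the linearized equation with the tangent space of a manifold of solutions, and proved analyticity by a Lyapunov-Schmidt reduction.

The aim of this paper is to determine all zero modes, for a general multiorbital Hamiltonian and in both approximations. We show that every zero mode comes from a symmetry, provided that this notion is enlarged to transformations that act at a single energy and may depend on the atomic species. We then derive the exact conditions for a finite static response. The velocity can violate them, even in an alloy with inversion symmetry.

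\section{Theoretical formalism}
\label{s_form}

We consider $H=H_0+\sum_{\mathbf R}D_{\mathbf R}$ on a lattice of any dimension with $n$ orbitals per site. The Bloch matrix $H_0(k)$ is Hermitian, continuously differentiable, and $2\pi$-periodic in each component $k_\mu$. The on-site terms $D_{\mathbf R}$ are independent copies of a bounded Hermitian random matrix $D$ with zero mean. Brackets denote the average over $D$ and $k$. Operators $C$ are nonrandom and are given by bounded matrices $C_k$.

For an energy $z$ we put $A_k=z-H_0(k)$, $G_k=(A_k-\Sigma)^{-1}$ and $g=\langle G_k\rangle$. The two approximations are
\begin{equation}
\begin{array}{llll}
\text{SCBA:}\quad & \Sigma=\langle DgD\rangle,\quad & t=D, & a_k=G_k,\\[2pt]
\text{CPA:} & \langle t\rangle=0, & t=(D-\Sigma)[1-g(D-\Sigma)]^{-1},\quad & a_k=G_k-g .
\end{array}
\label{sc}
\end{equation}
For $\operatorname{Im}z>0$, each has exactly one solution with $i(\Sigma-\Sigma^\dagger)\ge0$, and this causal solution is holomorphic in $z$. For the SCBA this is proved in Ref.~\onlinecite{hrs}. For the CPA, which is a free convolution \cite{neu}, it is the fixed-point theorem of Ref.~\onlinecite{bms} applied to $z-\Sigma$. In the lower halfplane, $\Sigma(z^*)=\Sigma(z)^\dagger$.

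Let the subscripts 1 and 2 refer to energies $z_1$ and $z_2$. The vertex correction of $C$ solves \cite{velicky,carva}
\begin{equation}
(1-K)\Gamma=\cL\zeta,\qquad K=\cL\chi,\qquad
\cL P=\langle t_1Pt_2\rangle,\qquad \chi\Gamma=\langle a_1\Gamma a_2\rangle,\qquad \zeta=\langle G_1CG_2\rangle,
\label{bs}
\end{equation}
and the response coefficient is
\begin{equation}
F(C',C)=\langle\Tr C'G_1(C+\Gamma)G_2\rangle .
\end{equation}
If $\cL$ is invertible, Eq.~(\ref{bs}) is the equation $\Delta\Gamma=\zeta$ of Ref.~\onlinecite{turek}, with $\Delta=\cL^{-1}-\chi$. We do not assume this.

We fix a real energy $E$. A superscript $\alpha=\pm$ refers to $z=E+i\alpha\eta$, and $\bar\alpha=-\alpha$. Quantities without a subscript $\eta$ are taken at $\eta\to0$. The spaces of zero modes are $\cN^{\alpha\beta}=\ker(1-K^{\alpha\beta})$. We call $E$ \emph{interior} if the limit $\Sigma^+$ exists and
\begin{equation}
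\gamma=i(\Sigma^+-\Sigma^-)
\end{equation}
is positive definite. An interior energy is \emph{exceptional} if $\cN^{++}\ne0$. We also assume that all orbitals take part in the hopping: there is no vector $\psi\ne0$ for which $H_0(k)\psi$ is independent of $k$. This assumption and the definiteness of $\gamma$ are dropped in Result~4.

At an interior energy, the matrices
\begin{equation}
S_k=i(G_k^+-G_k^-)=G_k^\alpha\gamma G_k^{\bar\alpha},\qquad
p^\alpha=\langle a^\alpha\gamma\, a^{\alpha\dagger}\rangle
\end{equation}
are positive definite. Only $p^\alpha$ in the CPA needs an argument. If $p^\alpha x=0$, then $\psi=G_k^{\bar\alpha}x$ is independent of $k$. So is $H_0(k)\psi$, and hence $x=0$. The CPA matrix $t^+$ remains finite, since $1-g(D-\Sigma)=g(W-D)$, where $W=\Sigma+g^{-1}$ obeys $-i(W-W^\dagger)=g^{-1}p^+(g^\dagger)^{-1}>0$.

\medskip
\emph{Symmetries at a fixed energy.}
For an $n\times n$ matrix $M$ we define
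\begin{equation}
r(M)=\begin{pmatrix}1\\ M\end{pmatrix},\qquad \ell(M)=(-M,\;1),\qquad\text{so that}\quad \ell(M)\,r(M')=M'-M .
\end{equation}
The graph of $M$ is the range of $r(M)$, which is also the kernel of $\ell(M)$. A $2n\times2n$ matrix $Z$ with blocks $Z_{ij}$ maps this graph into itself if and only if
\begin{equation}
\ell(M)Zr(M)=Z_{21}+Z_{22}M-MZ_{11}-MZ_{12}M=0 .
\label{sym}
\end{equation}
In the CPA, let $\cA$ be the algebra of all $Z$ that satisfy Eq.~(\ref{sym}) for every $M=A_k=E-H_0(k)$ and for every possible value $M=D$. In the SCBA, let $\cA$ consist of the block-diagonal solutions only. For $Z\in\cA$ we have
\begin{equation}
Zr(A_k)=r(A_k)Y_k,\quad \ell(A_k)Z=X_k\ell(A_k),\qquad
Y_k=Z_{11}+Z_{12}A_k,\quad X_k=Z_{22}-A_kZ_{12}.
\end{equation}

The elements of $\cA$ are exact symmetries of every alloy configuration. The Schr\"odinger equation says that a pair $(\psi,\varphi)$ lies both in the graph of $E-H_0$ and in the graph of the random potential. Thus $H\psi=E\psi$ implies that
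\begin{equation}
\psi'_{\mathbf R}=(Z_{11}+Z_{12}D_{\mathbf R})\psi_{\mathbf R}
\end{equation}
is again a solution. We call a symmetry \emph{ordinary} if $Z=\diag(Y,Y)$, so that $Y$ is an on-site matrix commuting with $H$.

\medskip
\emph{A generalized Ward identity.}
Let $\Sigma_1$ and $\Sigma_2$ be any solutions of Eq.~(\ref{sc}) at $z_1$ and $z_2$. Let $Z$ preserve the graphs of all $D$, and let it be block diagonal in the SCBA. We claim that Eq.~(\ref{bs}) is solved by
\begin{equation}
\Gamma=N\equiv\ell(\Sigma_1)\,Z\,r(\Sigma_2)\qquad\text{for}\qquad C_k=-\ell\big(A_k(z_1)\big)\,Z\,r\big(A_k(z_2)\big).
\label{gward}
\end{equation}
The choice $Z=1$ gives Eq.~(\ref{ward}).

In the SCBA, $Z=\diag(Y,X)$ with $XD=DY$. Then $C+N=G_1^{-1}Y-XG_2^{-1}$, so that $\zeta+\chi N=Yg_2-g_1X$. Applying $\cL$ gives $X\Sigma_2-\Sigma_1Y=N$, as claimed.

In the CPA we use a change of basis related to the representation invariance of the linear muffin-tin orbital CPA \cite{lmto}:
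\begin{equation}
U=\begin{pmatrix}1&g\\ \Sigma&1+\Sigma g\end{pmatrix},\qquad
U^{-1}=\begin{pmatrix}1+g\Sigma&-g\\ -\Sigma&1\end{pmatrix}.
\label{frame}
\end{equation}
Direct multiplication gives
\begin{equation}
r(A_k)G_k=U\begin{pmatrix}a_k\\1\end{pmatrix},\qquad
G_k\ell(A_k)=(-1,\;a_k)U^{-1},\qquad
r(D)(1+gt)=U\begin{pmatrix}1\\t\end{pmatrix}.
\label{graphs}
\end{equation}
Write $U_1^{-1}ZU_2=\left(\begin{smallmatrix}Y&P\\ N&X\end{smallmatrix}\right)$. Its lower left block is the matrix $N$ of Eq.~(\ref{gward}). By Eq.~(\ref{graphs}), the invariance of the graph of $D$ and the definition of $C$ read
\begin{equation}
N+Xt_2=t_1(Y+Pt_2),\qquad G_1CG_2=P+Ya_2-a_1X-a_1Na_2 .
\end{equation}
Since $\langle t\rangle=\langle a\rangle=0$, averaging gives $N=\cL P$ and $P=\zeta+\chi N$. This proves the claim.

For $Z\in\cA$ and $\eta=0$, the operator $C$ in Eq.~(\ref{gward}) vanishes. Hence
\begin{equation}
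N^{\alpha\beta}(Z)=\ell(\Sigma^\alpha)\,Z\,r(\Sigma^\beta)
\end{equation}
belongs to $\cN^{\alpha\beta}$. In particular, $Z=1$ gives
\begin{equation}
\gamma=\langle t^\alpha p^\alpha t^{\alpha\dagger}\rangle,\qquad\alpha=\pm .
\label{ward0}
\end{equation}

\medskip
\emph{Classification of the zero modes.}
Our main result is that no other zero modes exist.

\medskip\noindent
\textbf{Result 1.} \emph{At every interior energy and for either sign $\alpha$, the map $Z\mapsto\big(N^{\alpha+}(Z),N^{\alpha-}(Z)\big)$ is a bijection of $\cA$ onto $\cN^{\alpha+}\oplus\cN^{\alpha-}$. In particular,}
\begin{equation}
\dim\cN^{+-}+\dim\cN^{++}=\dim\cA .
\label{count}
\end{equation}

The proof rests on a two-step version of the standard argument for fixed points of completely positive maps \cite{frigerio}. Let $a,a',t,t'$ be bounded random matrices of compatible sizes. Suppose that positive definite matrices $R_1,R_2,L_1,L_2$ satisfy
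\begin{equation}
\langle a'R_1a'^\dagger\rangle=R_2,\quad \langle t'R_2t'^\dagger\rangle=R_1,\quad
\langle a^\dagger L_2a\rangle=L_1,\quad \langle t^\dagger L_1t\rangle=L_2 .
\label{weights}
\end{equation}
Then, for $N=XR_1$ and $P=YR_2$,
\begin{equation}
P=\langle aNa'^\dagger\rangle\ \text{ and }\ N=\langle tPt'^\dagger\rangle
\quad\Longleftrightarrow\quad aX=Ya'\ \text{ and }\ tY=Xt'\ \text{ almost surely}.
\label{lemma}
\end{equation}
The implication from right to left follows by substitution. Conversely, the relations on the left give
\begin{align}
\big\langle\Tr L_2(aX-Ya')R_1(aX-Ya')^\dagger\big\rangle&=\Tr L_1XR_1X^\dagger-\Tr L_2YR_2Y^\dagger,\nonumber\\
\big\langle\Tr L_1(tY-Xt')R_2(tY-Xt')^\dagger\big\rangle&=\Tr L_2YR_2Y^\dagger-\Tr L_1XR_1X^\dagger .
\end{align}
These two nonnegative quantities add up to zero. Both vanish, which proves Eq.~(\ref{lemma}).

Now let $N\in\cN^{\alpha\beta}$ and $P=\chi N$. Take $(a,t)=(a^\alpha,t^\alpha)$ and $(a',t')=(a^{\bar\beta},t^{\bar\beta})$. By Eq.~(\ref{ward0}), the conditions (\ref{weights}) hold with $R_1=L_2=\gamma$, $R_2=p^{\bar\beta}$ and $L_1=p^{\bar\alpha}$. We obtain $X=N\gamma^{-1}$ and $Y$ with
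\begin{equation}
a_k^\alpha X=Ya_k^{\bar\beta},\qquad t^\alpha Y=Xt^{\bar\beta}.
\label{inter}
\end{equation}
By continuity, this holds for all $k$ and $D$.

In the CPA we put $Z=U^\alpha\diag(Y,X)(U^{\bar\beta})^{-1}$. Equations (\ref{graphs}) and (\ref{inter}) show that $Z\in\cA$. In the SCBA we put $Z=\diag(Y,X)$. There, Eq.~(\ref{inter}) gives $DY=XD$ and $g^\alpha X=Yg^{\bar\beta}$, hence $\Sigma^\alpha Y=X\Sigma^{\bar\beta}$. Together with $G_k^\alpha X=YG_k^{\bar\beta}$ this yields $XA_k=A_kY$, so again $Z\in\cA$. In both cases $\ell(\Sigma^\alpha)Z=X\ell(\Sigma^{\bar\beta})$. Therefore
\begin{equation}
N^{\alpha\bar\beta}(Z)=0,\qquad N^{\alpha\beta}(Z)=X(\Sigma^\beta-\Sigma^{\bar\beta})=-i\beta N ,
\end{equation}
and the map is onto.

Finally, suppose that $N^{\alpha+}(Z)=N^{\alpha-}(Z)=0$. The graphs of $\Sigma^+$ and $\Sigma^-$ span $\mathbb C^{2n}$, so $\ell(\Sigma^\alpha)Z=0$. Multiplying by $r(A_k)$ gives $(A_k-\Sigma^\alpha)Y_k=0$, hence $Zr(A_k)=0$ for all $k$. By the hopping assumption, the ranges of the differences $A_k-A_{k'}$ span $\mathbb C^n$. Thus $Z=0$, and Result~1 is proved. The proof used only that $\Sigma^+$ solves Eq.~(\ref{sc}) at $z=E$ with $\gamma>0$.

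\medskip
\emph{The limit of vanishing broadening.}
A solution at $\eta=0$ is useful only if it reproduces the limit $\eta\to0$. In parts (c) and (d) below, $z_{1,2}=E\pm i\eta$.

\medskip\noindent
\textbf{Result 2.} \emph{Let $E$ be interior.}

(a) \emph{$\|(1-K_\eta^{\alpha\beta})^{-1}\|=O(1/\eta)$ for all signs $\alpha,\beta$.}

(b) \emph{$\Sigma(z)$ continues holomorphically from the upper halfplane to a neighborhood of $E$. The exceptional energies are isolated among the interior ones.}

(c) \emph{Equation (\ref{bs}) is solvable at $\eta=0$ if and only if}
\begin{equation}
\langle\Tr C_kG_k^-N'G_k^+\rangle=0\quad\text{for all }N'\in\cN^{-+}.
\label{adm}
\end{equation}
\emph{In this case $\Gamma_\eta$ is bounded; otherwise its norm is of exact order $1/\eta$. If Eq.~(\ref{adm}) holds and also}
\begin{equation}
\langle\Tr C'_kG_k^+NG_k^-\rangle=0\quad\text{for all }N\in\cN^{+-},
\label{adm2}
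\end{equation}
\emph{then $F_\eta(C',C)=F(C',C)+O(\eta)$, where $F$ is evaluated with any solution at $\eta=0$.}

(d) \emph{For every $C$ there is a unique $Z\in\cA$ with $N^{++}(Z)=0$ such that $C_k-X_k-Y_k$ satisfies Eq.~(\ref{adm}). For this $Z$, $\eta\Gamma_\eta\to-iN^{+-}(Z)$.}

\medskip
For (a), take $K=K^{\alpha\bar\alpha}_\eta$. The Ward identity reads $\gamma_\eta=K\gamma_\eta+2\eta\cL\langle G^\alpha G^{\alpha\dagger}\rangle$. For small $\eta$ we have $2\langle G^\alpha G^{\alpha\dagger}\rangle\ge c\,\chi(1)$ with a fixed $c>0$. The maps $\cL$ and $\chi$ preserve positivity, so iteration gives
\begin{equation}
c\,\eta\sum_{j\ge1}K^j(1)=c\,\eta\sum_{j\ge1}\langle B_j^\alpha B_j^{\alpha\dagger}\rangle\le\gamma_\eta ,
\label{sum}
\end{equation}
where $B_j^\alpha$ is a product of $j$ independent copies of $t^\alpha a^\alpha$. For arbitrary signs, $(K^{\alpha\beta})^j\Gamma=\langle B^\alpha_j\Gamma B_j^{\bar\beta\dagger}\rangle$. The Schwarz inequality and Eq.~(\ref{sum}) bound the Neumann series by $O(1/\eta)$.

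For (b) we use a Lyapunov-Schmidt reduction, as Kargin \cite{kargin} did in his setting. Write Eq.~(\ref{sc}) as $\Phi(\Sigma,z)=0$, with $\Phi=\langle DgD\rangle-\Sigma$ or $\Phi=\langle t\rangle$. This function is holomorphic near $(\Sigma^+,E)$. At a solution, $\partial_\Sigma\Phi=K^{++}-1$. In the SCBA this is immediate. In the CPA it follows by averaging
\begin{equation}
\delta t=-(1+tg)\,\delta\Sigma\,(1+gt)+t\,\delta g\,t,\qquad \delta g=\chi\,\delta\Sigma+g\,\delta\Sigma\,g .
\end{equation}

Every $Z\in\cA$ close to 1 produces another solution at $z=E$, namely
\begin{equation}
\Sigma_Z=(Z_{21}+Z_{22}\Sigma^+)(Z_{11}+Z_{12}\Sigma^+)^{-1}.
\end{equation}
In the SCBA, with $Z=\diag(Y,X)$, the new propagator is $YG_kX^{-1}$ and the claim follows by substitution. In the CPA, block elimination gives $ZU^+=U'\diag(Y,X)$, where $U'$ has the form (\ref{frame}) with $\Sigma_Z$ and some $g'$. Since $Z$ preserves the graphs, Eq.~(\ref{graphs}) holds for $U'$ with $a'_k=Ya_kX^{-1}$ and $t'=XtY^{-1}$. Both have zero mean, so $\Sigma_Z$ solves the CPA. The derivative of $\Sigma_Z$ at $Z=1$ is the map $N^{++}$, which is onto $\cN^{++}$ by Result~1.

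Write $\Sigma=\Sigma^++\xi+\xi'$, with $\xi\in\cN^{++}$ and $\xi'$ in a fixed complement. The components of $\Phi=0$ in the range of $1-K^{++}$ determine a holomorphic $\xi'(\xi,z)$. There remain $\dim\cN^{++}$ equations $\Psi(\xi,z)=0$. The solutions $\Sigma_Z$ realize every small $\xi$, so $\Psi(\xi,E)\equiv0$. Hence $\Psi=(z-E)f$ with $f$ holomorphic.

The causal solution at $E+i\eta$ obeys $f=0$, and therefore $f(0,E)=0$. Along this solution, $\partial_\xi\Psi=i\eta\,\partial_\xi f$ is a Schur complement of $\partial_\Sigma\Phi$. Its inverse is a block of $(K^{++}_\eta-1)^{-1}$ and is $O(1/\eta)$ by (a). Thus $(\partial_\xi f)^{-1}$ stays bounded, and $\partial_\xi f(0,E)$ is invertible. The implicit function theorem gives a holomorphic solution near $E$, which agrees with the causal one at $E+i\eta$ and so continues it. The function $\det[1-K^{++}(z)]$ is then holomorphic near $E$ and nonzero at $E+i\eta$, so its zeros are isolated.

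For (c), note that the transposes of $\cL^{+-}$ and $\chi^{+-}$ under the pairing $\Tr(P\Gamma)$ are $\cL^{-+}$ and $\chi^{-+}$. The left null vectors of $1-K^{+-}$ are therefore $P=\chi^{-+}N'$ with $N'\in\cN^{-+}$. They satisfy $\Tr(P\cL\zeta)=\Tr(N'\zeta)$, which gives the solvability condition (\ref{adm}).

By (b), $K_\eta$, $\cL_\eta$ and $\zeta_\eta$ differ from their limits by $O(\eta)$. If $\Gamma$ is a solution at $\eta=0$, then $(1-K_\eta)(\Gamma_\eta-\Gamma)=O(\eta)$, and $\Gamma_\eta$ is bounded by (a). It follows that $(1-K)(\Gamma_\eta-\Gamma)=O(\eta)$ as well. Under condition (\ref{adm2}), the functional $\Gamma\mapsto\langle\Tr C'G^+\Gamma G^-\rangle$ factors through $1-K$, so $F_\eta=F+O(\eta)$. If Eq.~(\ref{adm}) fails for some $N'$, then
\begin{equation}
\Tr P(K-K_\eta)\Gamma_\eta=\Tr P\cL_\eta\zeta_\eta\to\Tr N'\zeta\ne0 .
\end{equation}
This requires $\|\Gamma_\eta\|\ge\text{const}/\eta$, and (a) gives the upper bound.

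For (d), let $Z\in\cA$. At $z_{1,2}=E\pm i\eta$, the operator in Eq.~(\ref{gward}) equals $i\eta(X_k+Y_k)+\eta^2Z_{12}$. By (a) and (b), the vertex correction of $X_k+Y_k$ is thus $N^{+-}(Z)/(i\eta)+O(1)$. If $N^{++}(Z)=0$ and $Z\ne0$, it diverges by Result~1, so $X_k+Y_k$ violates Eq.~(\ref{adm}). These $Z$, together with 0, form a space of dimension $\dim\cN^{+-}=\dim\cN^{-+}$, which is the number of conditions (\ref{adm}). The conditions can therefore be met by exactly one $Z$, and (c) gives the limit.

Result~2 leads to a practical scheme. Both $\cN^{+-}$ and $\cN^{-+}$ are closed under Hermitian conjugation. Choose Hermitian bases $N_i$ and $N'_i$ in them, using Result~1, and solve
\begin{equation}
(1-K)\Gamma+\sum_i(\chi^{-+}N'_i)\,\Tr(N_i\Gamma)=\cL\zeta .
\label{reg}
\end{equation}
The matrices $\chi^{-+}N_i'$ form a basis of the orthogonal complement of the range of $1-K$. The system (\ref{reg}) is therefore always nonsingular. Under condition (\ref{adm}), it returns the solution of Eq.~(\ref{bs}) that is orthogonal to all zero modes. If $\dim\cA=1$, this is the solution of Ref.~\onlinecite{turek}.

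\medskip
\emph{The residual conductivity.}
We now evaluate the conditions for the velocity $v^\mu=\partial H_0/\partial k_\mu$. The Kubo-Greenwood conductivity $\sigma_{\mu\mu}$ is a positive multiple of $F^{+-}(v^\mu,v^\mu)-\operatorname{Re}F^{++}(v^\mu,v^\mu)$.

\medskip\noindent
\textbf{Result 3.} \emph{Let $E$ be interior and not exceptional. Then $\cA$ is isomorphic to a direct sum of full matrix algebras, $Z\leftrightarrow\bigoplus_jZ_j$, with blocks of sizes $m_j$, and $\dim\cN^{+-}=\sum_jm_j^2$. Conditions (\ref{adm}) and (\ref{adm2}) both state that the operator satisfies}
\begin{equation}
\langle\Tr C_kY_kS_k\rangle=0\quad\text{for all }Z\in\cA .
\label{adm3}
\end{equation}
\emph{The isomorphism can be chosen so that there are positive definite matrices $\rho_j$ and integers $w_j^\mu$ with}
\begin{equation}
\langle\Tr Y_kS_k\rangle=2\pi\sum_j\tr(\rho_jZ_j),\qquad
\langle\Tr v^\mu Y_kS_k\rangle=\sum_jw_j^\mu\tr Z_j ,
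\label{rhow}
\end{equation}
\emph{and}
\begin{equation}
\lim_{\eta\to0}\eta\,F^{+-}_\eta(v^\mu,v^\nu)=\frac1{4\pi}\sum_jw_j^\mu w_j^\nu\tr\rho_j^{-1}.
\label{drude}
\end{equation}
\emph{The conductivity $\sigma_{\mu\mu}$ has a finite limit if and only if all $w_j^\mu$ vanish. They do vanish if $Z_{12}=0$ throughout $\cA$, and hence always in the SCBA.}

\medskip
Here $\cN^{++}=0$, and $\cN^{--}=0$ by Hermitian conjugation. Every $Z\in\cA$ thus preserves the graphs of $\Sigma^\pm$, so that $\ell(\Sigma^\alpha)Z=X^\alpha\ell(\Sigma^\alpha)$ and $Zr(\Sigma^\alpha)=r(\Sigma^\alpha)Y^\alpha$ for some matrices $X^\alpha,Y^\alpha$. Evaluating $\ell(\Sigma^\alpha)Zr(A_k)$, $\ell(A_k)Zr(\Sigma^\alpha)$ and $N^{\alpha\bar\alpha}(Z)$ in two ways gives
\begin{equation}
G_k^\alpha X^\alpha=Y_kG_k^\alpha,\qquad G_k^\alpha X_k=Y^\alpha G_k^\alpha,\qquad
N^{\alpha\bar\alpha}(Z)=i\alpha X^\alpha\gamma=i\alpha\gamma Y^{\bar\alpha}.
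\label{rel}
\end{equation}
Consequently
\begin{equation}
G_k^\alpha N^{\alpha\bar\alpha}(Z)G_k^{\bar\alpha}=i\alpha Y_kS_k=i\alpha S_kX_k ,
\label{ys}
\end{equation}
which proves Eq.~(\ref{adm3}).

By Result~1, $Z\mapsto X^+$ is an algebra isomorphism onto $\cN^{+-}\gamma^{-1}$. This algebra is closed under $X\mapsto X^*=\gamma X^\dagger\gamma^{-1}$, which is the adjoint for the scalar product defined by $\gamma^{-1}$. It is therefore a direct sum of full matrix algebras, with $*$ acting as Hermitian conjugation. The functional $\langle\Tr Y_kS_k\rangle=\langle\Tr G^+X^+\gamma G^-\rangle$ is positive on every nonzero $XX^*$. This gives the matrices $\rho_j$.

Next, put $u_k=(A_k-\Sigma^-)G_k^+$. This matrix is invertible, and Eq.~(\ref{rel}) gives $u_kX^+=X^-u_k$. Differentiation yields $u_k^{-1}\partial_\mu u_k=-i(A_k-\Sigma^+)S_kv^\mu G_k^+$, hence
\begin{equation}
\Tr v^\mu Y_kS_k=i\Tr X^+u_k^{-1}\partial_\mu u_k .
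\end{equation}
If $Z^2=Z$, then $u_k$ restricts to an invertible map $\hat u_k$ from $\ran X^+$ to $\ran X^-$. The right-hand side equals $i\,\partial_\mu\ln\det\hat u_k$. Its average is minus the winding number of $\det\hat u_k$ along $k_\mu$, which is an integer. The rank-one projectors of block $j$ form a connected set and span the block. This proves the second relation in Eq.~(\ref{rhow}).

If $Z_{12}=0$, Eq.~(\ref{sym}) is affine in $M$. It remains valid when $A_k$ is deformed linearly into its value at $k=0$. With $\Sigma^\pm$ held fixed, $\hat u_k$ stays invertible during the deformation, so the winding number is zero.

To apply Result~2(d) to $v^\nu$, we use Eq.~(\ref{ys}) and the fact that $Z\mapsto Y_k$ is multiplicative. For $Z,Z'\in\cA$,
\begin{equation}
\langle\Tr(X_k+Y_k)Y'_kS_k\rangle=2\pi\sum_j\tr\rho_j(Z_jZ'_j+Z'_jZ_j).
\end{equation}
This equals $\sum_jw_j^\nu\tr Z'_j$ for all $Z'$ if $Z_j=w_j^\nu\rho_j^{-1}/4\pi$. For this $Z$, Result~2(d) and Eq.~(\ref{ys}) give $\eta F_\eta\to\langle\Tr v^\mu Y_kS_k\rangle$, which is Eq.~(\ref{drude}). The term $F^{++}$ has a finite limit because $1-K^{++}$ is invertible. The statement on $\sigma_{\mu\mu}$ now follows from Result~2(c).

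Equation (\ref{drude}) is a Drude weight. It has the structure of the Mazur-Suzuki formula \cite{mazur}, with quantized overlaps between the current and the conserved quantities.

\medskip
\emph{Semidefinite imaginary part.}
In a half-metal, or in an alloy with an ordered sublattice, $\gamma$ has a kernel. We now drop the definiteness of $\gamma$ and the hopping assumption. Instead, we assume that $\Sigma(E+i\eta)=\Sigma^++O(\eta)$, which excludes band edges, and that the inverses defining $G_k$ and $t$ exist at $\eta=0$.

Write $a=a^+$ and $t=t^+$. The definition of $p^\pm$ and Eq.~(\ref{ward0}) imply
\begin{equation}
a\ran\gamma\subset\ran p^+,\quad t\ran p^+\subset\ran\gamma,\quad
a\ker p^-\subset\ker\gamma,\quad t\ker\gamma\subset\ker p^- .
\end{equation}
Thus $a$ and $t$ induce maps $\hat a:V_1\to V_2$ and $\hat t:V_2\to V_1$ between the spaces
\begin{equation}
V_1=\ran\gamma/(\ran\gamma\cap\ker p^-),\qquad V_2=\ran p^+/(\ran p^+\cap\ker\gamma).
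\end{equation}

\noindent
\textbf{Result 4.} \emph{Under these assumptions, Results 2(a) and 2(c) and the scheme (\ref{reg}) remain valid. The space $\cN^{+-}$ has the dimension of the algebra of pairs $(X,Y)$, acting on $V_1$ and $V_2$, that satisfy $\hat a_kX=Y\hat a_k$ and $\hat tY=X\hat t$ for all $k$ and $D$.}

\medskip
The first statement holds because its proof used only the present assumptions. For the second, the matrix $ta$ preserves the chain $\ran\gamma\cap\ker p^-\subset\ran\gamma\subset\mathbb C^n$. It is block triangular with three diagonal blocks, and the middle one is $\hat t\hat a$.

For $x\in\ker\gamma$ we have $x^\dagger\gamma_\eta x=O(\eta)$. Letting $\eta\to0$ in the partial sums of Eq.~(\ref{sum}) gives $\sum_j\langle\|B_j^{\alpha\dagger}x\|^2\rangle<\infty$ for both signs. For $\alpha=+$, this says that the last diagonal block of $B_j^+$ tends to zero in mean square. For $\alpha=-$, the matrix $B_j^{-\dagger}$ is a product of $j$ independent copies of $at$. Since $a$ maps $\ker p^-$ into $\ker\gamma$, the first diagonal block of $B_j^+$ tends to zero as well.

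Let $R_1,R_2$ be the images of $\gamma,p^+$ on $V_1,V_2$, and let $L_1,L_2$ be the quadratic forms induced by $p^-,\gamma$. All four are positive definite and satisfy Eq.~(\ref{weights}) with $a=a'=\hat a$ and $t=t'=\hat t$. In particular, the middle block of $B_j^+$ is bounded in mean square.

The map $K^{+-}$ is now block triangular with nine diagonal blocks. By the Schwarz inequality, the powers of eight of them tend to zero. The kernel of $1-K^{+-}$ therefore has the same dimension as that of the remaining block, built from $\hat t\hat a$ on both sides. That kernel is given by Eq.~(\ref{lemma}), which proves Result~4.

\medskip
We add four remarks. First, several independently occupied sites per cell are covered. Attach a phase to each site of the cell, conjugate $H_0(k)$ and $C_k$ by these phases, and count the phases among the components of $k$. The average over $k$ then extracts site-diagonal blocks, and Eqs.~(\ref{sc}) and (\ref{bs}) become the usual single-site equations.

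Second, Result~1 decides when the scheme of Ref.~\onlinecite{turek} is sufficient. Equation (\ref{sym}) is a linear system for $4n^2$ unknowns, and its rank does not depend on the nonzero concentrations of given atomic species. Its minors are polynomials in $E$ of degree at most $4n^2$. If $\dim\cA=1$ at one energy, the same holds at all but at most $4n^2$ energies. At all the remaining interior energies, $\gamma$ is the only zero mode and the conductivity is finite.

Third, sufficiently rich disorder leaves only ordinary symmetries. Suppose that three values of $D$ differ by distinct multiples of the unit matrix. Equation (\ref{sym}) then forces $Z_{12}=0$ and $Z_{11}=Z_{22}$, and its average over $D$ gives $Z_{21}=0$. For a binary alloy this argument is not available.

Fourth, Result~1 also covers finite wave vector $q$ and frequency $E_1-E_2$, with both energies interior. Apply it to the direct sum $A_{k+q}(E_1)\oplus A_k(E_2)$ with disorder $D\oplus D$, and take the off-diagonal block. The zero modes correspond to those $Z$ that preserve the graphs of all $D$ and map the graph of $A_k(E_2)$ into that of $A_{k+q}(E_1)$, with $Z$ block diagonal in the SCBA. The persistent spin helix \cite{helix} is of this type.

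\section{Applications to solvable models}

The following two models show that the full algebra $\cA$ is needed. We denote the Pauli matrices by $\tau_x,\tau_y,\tau_z$.

The first model exists in any dimension. It is a ferromagnet with spin-dependent hopping and disorder in a transverse field,
\begin{equation}
H_0(k)=b\tau_x+\varepsilon_kT,\qquad D=\epsilon\,T,\qquad T=\diag(1,\lambda).
\end{equation}
Here $\varepsilon_k$ is a nonconstant scalar band, $\epsilon$ is a scalar random variable, $b\ne0$, $\lambda>0$ and $\lambda\ne1$. The only ordinary symmetries are multiples of the unit matrix. Nevertheless, at every energy and in both approximations, $\cA$ contains $\diag(Y,X)$ with
\begin{equation}
Y=T^{-1}(E-b\tau_x),\qquad X=(E-b\tau_x)T^{-1}.
\end{equation}
Let $T^{-1/2}(z-b\tau_x)T^{-1/2}=\sum_je_j\Pi_j$ be the spectral decomposition, and let $\Sigma_0$ be the self-energy of the one-band alloy $(\varepsilon_k,\epsilon)$. Then Eq.~(\ref{sc}) is solved by
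\begin{equation}
\Sigma=T^{1/2}\sum_j\Sigma_0(e_j)\Pi_j\,T^{1/2}.
\end{equation}
If both $e_j(E)$ are interior energies of the one-band alloy, this solution is causal for small $\eta$ and $E$ is interior. For small $b$ and $\lambda-1$, this happens on an interval around any interior energy of the one-band alloy. Throughout the interval, $N^{+-}(1)$ and $N^{+-}(Z)$ span the two zero modes $T^{1/2}\Pi_jT^{1/2}$. Removing the single mode $\gamma$ leaves a singular matrix.

The second model is a dimerized chain with random dimer energies,
\begin{equation}
H_0(k)=h\tau_x-J_k,\qquad J_k=\tau_x\cos k+\tau_y\sin k,\qquad D=\pm\delta,\qquad h=\sqrt{1+\delta^2},
\end{equation}
with equal concentrations, $\delta\ne0$ and $E=0$. It is invariant under time reversal and under space inversion, which acts on the orbitals as $\tau_x$.

We add $h\tau_x$ to $A_k$, $D$ and $\Sigma$. This conjugates $\cA$ and leaves $N^{\alpha\beta}$ and $Y_k$ unchanged. For a vector $(\psi,\varphi)$, the graphs of $J_k$ and of $h\tau_x\pm\delta$ are
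\begin{equation}
\begin{pmatrix}\psi_2\\ \varphi_2\end{pmatrix}=e^{ik}\begin{pmatrix}\varphi_1\\ \psi_1\end{pmatrix},\qquad
\begin{pmatrix}\psi_2\\ \varphi_2\end{pmatrix}=\frac1h\begin{pmatrix}1&\mp\delta\\ \pm\delta&1\end{pmatrix}\begin{pmatrix}\varphi_1\\ \psi_1\end{pmatrix}.
\end{equation}
The first family is preserved only by matrices that act in the same way on both pairs. The second requires this action to commute with a nontrivial rotation. In the CPA, $\cA$ is therefore spanned by 1 and
\begin{equation}
Z=i\begin{pmatrix}0&\tau_z\\-\tau_z&0\end{pmatrix},\qquad Z^2=1,\qquad Y_k=i\tau_zJ_k=v .
\end{equation}
In the SCBA, only multiples of 1 remain.

The CPA can be solved in closed form. Put $x=2h/(h^2+1)$ and $\kappa=(h^2-1)/(h^2+1)$, so that $x^2+\kappa^2=1$. The shifted self-energy $\Sigma^+=x\tau_x-i\kappa$ gives
\begin{equation}
G_k^+=\frac{J_k-x\tau_x-i\kappa}{2(1-x\cos k)},\qquad
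g=-\frac12\Big(\frac{\tau_x}h+i\Big),\qquad W=\Sigma^++g^{-1}=i ,
\end{equation}
where we used $\langle(1-x\cos k)^{-1}\rangle=1/\kappa$. The CPA condition $\langle(W-h\tau_x\mp\delta)^{-1}\rangle=g$ holds because $h^2-\delta^2=1$. Moreover,
\begin{equation}
\gamma=2\kappa>0,\qquad N^{++}(Z)=0,\qquad N^{+-}(Z)=-2i\kappa(\kappa\tau_z+x\tau_y).
\end{equation}
Result~1 gives $\cN^{++}=0$. The implicit function theorem then continues the solution to $\operatorname{Im}z>0$, where it is causal near $E$. It is thus the physical solution, and $E=0$ is interior and not exceptional.

The spectral function $S_k=\kappa/(1-x\cos k)$ is a scalar with unit average. The two projectors $(1\pm Z)/2$ have $w_\pm=\pm1$ and $\rho_\pm=1/2\pi$, and Eq.~(\ref{drude}) becomes
\begin{equation}
\lim_{\eta\to0}\eta\,F^{+-}_\eta(v,v)=1\qquad\text{for every }\delta\ne0 .
\end{equation}
The velocity has zero average at the Fermi energy, and the one-particle lifetime is finite. Yet the vertex equation has no solution at $\eta=0$. The second zero mode is odd under inversion, so this model is an exception to the argument of Ref.~\onlinecite{turek} that inversion symmetry keeps the current vertex regular.

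The divergence has a physical origin. The transfer matrices of the two species commute and are rotations, which is the known mechanism of delocalization in random dimer and polymer chains \cite{dimer}. The CPA with vertex corrections detects it, whereas the SCBA has no corresponding mode.

\section{Conclusions}

At every energy where the self-energy has a definite imaginary part, and provided that all orbitals take part in the hopping, the zero modes of the SCBA and CPA vertex equations are exactly the images of the symmetry algebra $\cA$. This algebra follows from the Hamiltonian by linear algebra, and it can be larger than the algebra of ordinary on-site symmetries. Equation (\ref{reg}) removes all zero modes at once and reproduces the limit of vanishing broadening under the conditions (\ref{adm}) and (\ref{adm2}). For these energies, this settles the problem left open in Ref.~\onlinecite{turek}. For the velocity, the conditions reduce to the vanishing of integer winding numbers, and their violation gives the Drude weight (\ref{drude}).

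For a semidefinite imaginary part, the regularization remains valid, but the count of zero modes requires the self-consistent solution. Band edges are not covered, and the winding-number formula has been proved only at interior, nonexceptional energies. All statements concern the two approximations for on-site, uncorrelated disorder and do not include localization corrections.

\begin{thebibliography}{99}
\bibitem{velicky} B. Velick\'y, Phys. Rev. \textbf{184}, 614 (1969).
\bibitem{butler} W. H. Butler, Phys. Rev. B \textbf{31}, 3260 (1985).
\bibitem{carva} K. Carva, I. Turek, J. Kudrnovsk\'y, and O. Bengone, Phys. Rev. B \textbf{73}, 144421 (2006).
\bibitem{turek} I. Turek, \emph{Static transport properties of random alloys: Vertex corrections in conserving approximations}, arXiv:1603.08677.
\bibitem{wegner} F. Wegner, Z. Phys. B \textbf{35}, 207 (1979).
\bibitem{helix} B. A. Bernevig, J. Orenstein, and S.-C. Zhang, Phys. Rev. Lett. \textbf{97}, 236601 (2006).
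\bibitem{shindou} R. Shindou and S. Murakami, arXiv:0808.1328.
\bibitem{wong} Y. C. Wong, A. Mitra, and Y. B. Kim, arXiv:2610.22500.
\bibitem{marciani} M. Marciani and L. Benfatto, arXiv:2109.01626.
\bibitem{kakoi} M. Kakoi, arXiv:2611.24346.
\bibitem{aek} O. Ajanki, L. Erd\H{o}s, and T. Kr\"uger, arXiv:1604.08188; J. Alt, L. Erd\H{o}s, and T. Kr\"uger, arXiv:1804.07752.
\bibitem{kargin} V. Kargin, \emph{An algebraic characterization of non-singular matrix semicircles}, arXiv:2604.23089.
\bibitem{hrs} J. W. Helton, R. Rashid Far, and R. Speicher, Int. Math. Res. Not. \textbf{2007}, rnm086 (2007).
\bibitem{neu} P. Neu and R. Speicher, J. Stat. Phys. \textbf{80}, 1279 (1995).
\bibitem{bms} S. T. Belinschi, T. Mai, and R. Speicher, J. Reine Angew. Math. \textbf{732}, 21 (2017); arXiv:1303.3196.
\bibitem{lmto} I. Turek, J. Kudrnovsk\'y, and V. Drchal, Phys. Rev. B \textbf{89}, 064405 (2014); arXiv:1402.1643.
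\bibitem{frigerio} A. Frigerio, Commun. Math. Phys. \textbf{63}, 269 (1978); G. Lindblad, Lett. Math. Phys. \textbf{47}, 189 (1999).
\bibitem{mazur} P. Mazur, Physica \textbf{43}, 533 (1969); M. Suzuki, Physica \textbf{51}, 277 (1971).
\bibitem{dimer} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. \textbf{65}, 88 (1990); S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. \textbf{233}, 27 (2003).
\end{thebibliography}

\end{document}
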